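# Efficiency Bounds Can Be Attained Under Weak Identification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask whether the variance formulas that justify GMM under strong identification can be met, as exact bounds on mean squared error, when identification is weak. For just-identified linear instrumental variables with arbitrary heteroskedasticity, we give a closed-form estimator whose risk in the limit experiment never exceeds Hansen's efficiency bound. It is admissible and exactly minimax for normalized loss, with no restriction on the coefficient or on instrument strength. With $k$ homoskedastic instruments and heterogeneous effects, the many-instrument variance formula is attainable as well. For $k\ge6$, the factor $k$ in that formula can be lowered to $k-9/2$ and no further. For one nonlinear moment with a known direction of crossing, an analogous bound holds for every covariance function and every convex loss.

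Keywords: Limit Experiment, Weak Identification, Minimax Estimation, Admissibility

JEL Codes: C13, C26, C44

## 1 Introduction

The case for the generalized method of moments (GMM) rests on an efficiency bound. Under strong identification, optimally weighted GMM has the smallest possible asymptotic variance (Hansen 1982, Chamberlain 1987). Under weak identification this case collapses. Andrews and Mikusheva (2022b) showed that GMM is inadmissible when both the loss and the strength of identification are bounded, and asked what should be used instead. The alternatives they studied are not shown to be admissible, and come with no risk guarantee when identification is weak.

Admissibility alone cannot select a replacement, since even constant estimators are admissible. We show that in several leading models the classical criterion can be kept. There are explicit estimators whose *exact* mean squared error is at most the textbook *asymptotic* variance at every parameter value, however weak the identification. No estimator can beat that variance by a uniform factor, so these estimators are exactly minimax for risk measured relative to it.

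Our first result concerns linear instrumental variables (IV) with one instrument. Give the IV estimate weight $F(F+3)/(F^2+6F+3)$, where $F$ is the first-stage statistic, and give the remaining weight to the probability limit of least squares. The risk of this estimator never exceeds Hansen's bound. It is also admissible on the unrestricted parameter space, and asymptotically equivalent to IV under strong identification.

Our second result finds the exact cost of over-identification in the homoskedastic model with heterogeneous effects. With two instruments there is no cost. With five or more, no estimator attains the delta-method variance. The usual many-instrument formula adds a term proportional to the number of instruments $k$. For $k\ge6$, we show that this formula with $\ell$ in place of $k$ is attainable if and only if $\ell\ge k-9/2$. For $k=3,4,5$ we determine the best $\ell$ only to within $1/2$.

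Our third result concerns one nonlinear moment whose mean crosses zero in a known direction. We replace the root of the sample moment by the measure of the set on which it is positive. The resulting risk is at most that of the normal approximation, evaluated at the flattest secant of the standardized mean. This needs no smoothness, and has a distribution-free finite-sample version.

The closest recent work is Andrews and Mikusheva (2026), who construct estimators dominating two-stage least squares (TSLS) with three or more instruments, for any covariance matrix and with heterogeneous effects. They report small gains at calibrated parameter values, and prove that admissible improvements exist without characterizing them. We use their target parameter but a different criterion, and do not claim to dominate TSLS where its risk is finite. Chamberlain (2007) obtains exact minimax results under invariance, while we use squared error for the coefficient itself. Andrews and Armstrong (2017) obtain unbiasedness from a known first-stage sign, which our IV results do not require.

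Shrinkage of IV estimators goes back to Nagar (1959), Fuller (1977), and Zellner (1978); see also Zaman (1981). The expansions of Nagar and Fuller show that mean squared error can fall below the asymptotic variance when instruments are strong enough. To our knowledge, neither bounds of this form valid at every instrument strength nor the constant $k-9/2$ have been obtained before.

Section 2 describes the setting. Section 3 treats linear IV, and Section 4 treats nonlinear moments. Proofs are in the Appendix.

## 2 Setting

We work in the limit experiment of Andrews and Mikusheva (2022a). The researcher observes an $\mathbb R^k$-valued Gaussian process $g\sim\mathcal{GP}(m,\Sigma)$ with continuous paths. The covariance function $\Sigma$ is known. The mean $m$ lies in the reproducing kernel Hilbert space of $\Sigma$ and satisfies $m(\theta^*)=0$. The parameter $\theta^*$ is scalar throughout. Writing $\dot m$ for the derivative of $m$, Hansen's bound is
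$$\big(\dot m(\theta^*)'\Sigma(\theta^*,\theta^*)^{-1}\dot m(\theta^*)\big)^{-1}.$$

**Definition 1.** A function $V$ of the parameters is *attainable* if some estimator $\delta$ satisfies $\mathbb E[(\delta-\theta^*)^2]\le V$ at every parameter value.

**Special Case: Linear IV.** Here $g(\theta)=\xi_0-\xi_1\theta$ for $\theta\in\mathbb R$, where $(\xi_0',\xi_1')'$ is normal with mean $(\gamma^{*\prime},\pi^{*\prime})'$ and positive definite variance $\Omega$ (Staiger and Stock 1997). We assume $\pi^*\ne0$. Except in Proposition 1(ii), we also assume
$$\Omega=\begin{pmatrix}\sigma_u^2&\sigma_{uv}\\ \sigma_{uv}&\sigma_v^2\end{pmatrix}\otimes Q .$$
This holds under homoskedasticity. When $k=1$ it is no restriction, so heteroskedasticity, clustering, and serial correlation are then all covered.

The *constant-effects model* imposes $\gamma^*=\theta^*\pi^*$. The *heterogeneous-effects model* drops the moment restriction, leaves $\gamma^*$ free, and targets the TSLS estimand $\theta^*=\pi^{*\prime}Q^{-1}\gamma^*/\pi^{*\prime}Q^{-1}\pi^*$. The second model contains the first, and they coincide when $k=1$.

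Let $\theta_{OLS}=\sigma_{uv}/\sigma_v^2$, which under homoskedasticity is the weak-instrument limit of least squares. Let $\sigma_{u\cdot v}^2=\sigma_u^2-\sigma_{uv}^2/\sigma_v^2$. The statistics
$$T=Q^{-1/2}\xi_1/\sigma_v\sim N(\pi,I_k),\qquad R=Q^{-1/2}(\xi_0-\theta_{OLS}\xi_1)/\sigma_{u\cdot v}\sim N(\gamma,I_k)$$
are independent. The concentration parameter is $\lambda=\|\pi\|^2$, and $w=\|T\|^2$ is $k$ times the first-stage $F$ statistic. Estimating $\theta^*$ is equivalent to estimating
$$\theta=(\theta^*-\theta_{OLS})\sigma_v/\sigma_{u\cdot v}=\pi'\gamma/\lambda,$$
and we state risks in these units. Define
$$V_\ell=\frac{1+\theta^2}{\lambda}+\frac{\|\gamma-\theta\pi\|^2}{\lambda^2}+\ell\,\frac{1+2\theta^2}{\lambda^2}.\tag{1}$$
Then $V_0$ is the delta-method variance of TSLS, and equals Hansen's bound under constant effects. Moreover, $V_k=\operatorname{Var}(R'T-\theta w)/\lambda^2$ is the many-instrument variance of bias-corrected TSLS (see Bekker 1994, Kolesár 2018).

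Our estimators take the form
$$\theta_{OLS}+\omega(w)\,(\hat\theta_{TSLS}-\theta_{OLS}),\tag{2}$$
which in the standardized units is $\omega(w)R'T/w$. $\Box$

**Special Case: One Nonlinear Moment.** Let $k=1$ and $\Theta=[\theta_L,\theta_U]$, with $\sigma^2(\theta)=\Sigma(\theta,\theta)>0$. For the standardized mean $\mu=m/\sigma$, define
$$\kappa=\inf_{\theta\ne\theta^*}\frac{\mu(\theta)}{\theta^*-\theta}.$$
Let $\Gamma_+$ be the set of $(\theta^*,m)$ with $\kappa>0$. On $\Gamma_+$ the mean crosses zero once, from above. It need not be monotone, and $\kappa$ is unknown and may be arbitrarily small. Hansen's bound is $\dot\mu(\theta^*)^{-2}$. It equals $\kappa^{-2}$ when the tangent at $\theta^*$ is no steeper than any secant through $\theta^*$, for instance when $\mu$ is linear. $\Box$

## 3 Linear IV

### 3.1 One Instrument

With one instrument, $w=F$ and the IV estimator has infinite risk. Let $\delta_1$ be the estimator (2) with
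$$\omega_1(F)=\frac{F(F+3)}{F^2+6F+3}.$$
This weight is $0.40$ at $F=1$, $0.80$ at $F=10$, and $0.97$ at $F=100$.

**Theorem 1.** *Let $k=1$. For every $\gamma$ and every $\pi\ne0$,*
$$\mathbb E[(\delta_1-\theta)^2]\le\frac{1+\theta^2}{\lambda}.$$
*Moreover, $\delta_1$ is admissible under squared error loss.*

The estimator $\delta_1$ is the posterior mean under the improper prior $\pi^4\,d\pi\,d\gamma$. The prior $\pi^2\,d\pi\,d\gamma$ would give the familiar weight $F/(F+1)$ of Fuller (1977) and Zellner (1978). Theorem 1 applies to any ratio of two jointly normal means with known, nonsingular covariance.

### 3.2 Multiple Instruments

For $k\ge2$, let $\delta_k$ be the estimator (2) with
$$\omega_k(w)=\begin{cases}\mathbb E\big[w/(w+\chi^2_{4-k})\big],&k=2,3,4,\\[4pt] \tfrac12\,\mathbb E\big[\chi^2_{k-3}-w\ \big|\ \chi^2_{k-3}>w\big],&k\ge5,\end{cases}$$
where $w$ is held fixed and $\chi^2_0=0$.

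For $k=2,3$, this adds irrelevant instruments until there are four, and averages TSLS over them. For $k=4,5$ it is TSLS. For $k\ge6$ the weight exceeds one, which offsets the bias of TSLS toward least squares. For example, $\omega_7(w)=(w+4)/(w+2)$. In all cases $\omega_k(w)=1+O(1/w)$, so $\delta_k$ is asymptotically equivalent to TSLS under strong identification.

**Theorem 2.** *In the heterogeneous-effects model, $\mathbb E[(\delta_k-\theta)^2]\le V_{\ell_k}$ for every $\gamma$ and every $\pi\ne0$, where*

| $k$ | $1,2$ | $3,4$ | $5$ | $\ge6$ |
|---|---|---|---|---|
| $\ell_k$ | $0$ | $1/3$ | $1$ | $k-9/2$ |

Since $\ell_k<k$, the many-instrument variance $V_k$ is attainable for every $k$. The next result shows that no estimator, of any form, has a better constant when $k\le2$ or $k\ge6$.

**Theorem 3.** *If $V_\ell$ is attainable in the heterogeneous-effects model, then $\ell\ge\max\{0,k-9/2\}$.*

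For comparison, the coefficient on $\theta^2/\lambda^2$ in Nagar's (1959) expansion of the risk of TSLS is $(k-4)^2$. The optimal coefficient is $2k-9$.

The proof of Theorem 3 turns attainability into a differential inequality for the bias, in the manner of Hodges and Lehmann (1951) and Ghosh and Sinha (1981). The number $9$ is the best constant in a weighted Hardy inequality.

**Corollary 1.** *For every $k$ and every $\ell\ge\ell_k$, in both the constant-effects and the heterogeneous-effects model,*
$$\inf_\delta\ \sup_{\pi,\gamma}\ \frac{\mathbb E[(\delta-\theta)^2]}{V_\ell}=1,$$
*and $\delta_k$ attains the infimum.*

Under strong identification, the local asymptotic minimax theorem gives this conclusion only in the limit. Corollary 1 gives it exactly, with the supremum taken over all identification strengths.

### 3.3 Constant Effects and Heteroskedasticity

Theorem 3 uses parameter values with heterogeneous effects, while Theorem 2 uses homoskedasticity. Our next result shows that over-identification remains costly under constant effects, and that the restriction on $\Omega$ cannot simply be dropped.

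**Proposition 1.** *Consider the constant-effects model with $k\ge2$.*

*(i) If $cV_0$ is attainable, then $c\ge\sqrt{k/48}$. If in addition $k\ge14$, then $c>1$.*

*(ii) For every $c<\infty$, there is a positive definite $\Omega$ for which $c$ times Hansen's bound is not attainable.*

Together with Theorem 1, part (ii) shows that Hansen's bound is attainable for every $\Omega$ if and only if $k=1$.

We do not determine the best second-order term under constant effects. With many instruments, limited information maximum likelihood has a smaller asymptotic variance than $V_k$ in that model. We also do not claim that $\delta_k$ is admissible for $k\ge2$. All results in this section treat $\Omega$ as known.

## 4 Nonlinear Moment Conditions

In the nonlinear special case the sample moment may have many roots, or none, and GMM must select among the minimizers of its objective. Consider instead
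$$\delta^R(g)=\theta_L+\int_{\theta_L}^{\theta_U}1\{g(\theta)>0\}\,d\theta .$$
If $g$ crosses zero once from above, $\delta^R$ is the GMM estimator. In general it is the crossing point of the decreasing rearrangement of $g$. Rearrangement is a known device (Dette et al. 2006, Chernozhukov et al. 2009), as is the construction of estimators from one-sided tests (Huber 1968). Here they yield an exact efficiency property.

Let $Z$ be standard normal, with distribution function $\Phi$.

**Theorem 4.** *(i) For every $\Sigma$, every $(\theta^*,m)\in\Gamma_+$, and every convex $L:\mathbb R\to\mathbb R_+$ with $L(0)=0$,*
$$\mathbb E[L(\delta^R-\theta^*)]\le\int_\Theta|L'(\theta-\theta^*)|\,\Phi(-|\mu(\theta)|)\,d\theta\le\mathbb E[L(Z/\kappa)].\tag{3}$$
*In particular, $\kappa^{-2}$ is attainable.*

*(ii) Suppose $\Gamma_+$ contains a point $(\theta_0,m_0)$ with $\theta_0$ interior, such that $\mu_0=m_0/\sigma$ is continuously differentiable with $\dot\mu_0\le\dot\mu_0(\theta_0)<0$. Suppose also that $\Sigma(\cdot,\theta_0)/\sigma(\cdot)$ is Lipschitz. Then*
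$$\inf_\delta\ \sup_{\Gamma_+}\ \kappa^2\,\mathbb E[(\delta-\theta^*)^2]=1,$$
*and $\delta^R$ attains the infimum.*

The bound (3) does not involve the correlation of the moments across parameter values. Its middle term also recovers Hansen's bound when the secant is flatter than the tangent. To see this, let $\theta^*$ be interior, let $\mu$ be differentiable there, and multiply $m$ by $N\to\infty$. For squared error, dominated convergence shows that $N^2$ times the middle term tends to $\dot\mu(\theta^*)^{-2}$.

Since $\delta^R$ uses only signs, it needs no covariance estimate, and the argument applies directly to finite samples. Let $X_1,\dots,X_n$ be i.i.d., let $\phi$ be a jointly measurable scalar moment function, and set $g_n(\theta)=n^{-1/2}\sum_i\phi(X_i,\theta)$.

**Corollary 2.** *Define $\kappa$ from $\mu(\theta)=\mathbb E[\phi(X_i,\theta)]/\operatorname{sd}(\phi(X_i,\theta))$, and suppose $\kappa>0$. Suppose the standardized absolute third central moment of $\phi(X_i,\theta)$ is at most $M$ for all $\theta$. Then for a universal constant $C$ and all $n$,*
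$$\mathbb E[(\delta^R(g_n)-\theta^*)^2]\le\frac1{n\kappa^2}\Big(1+\frac{CM}{\sqrt n}\Big).$$

The remainder does not depend on $\kappa$, and neither continuity of $\phi$ nor uniform convergence of $g_n$ is required.

## Appendix A: Proofs

Write $x=w/2$, $\nu=\lambda/2$, and $p_i=e^{-\nu}\nu^i/i!$. Let $\langle f\rangle_i$ be the mean of $f(x)$ when $x$ has a Gamma$(k/2+i)$ distribution with unit scale. The estimator (2) equals $R'T\,\eta(x)/2$, where $x\eta(x)=\omega(2x)$.

**Lemma 1.** *The risk of $R'T\eta(x)/2$ is $A+\theta^2B+\|\gamma-\theta\pi\|^2C$, where*
$$A=\tfrac12\sum_{i\ge0}p_i\langle x\eta^2\rangle_i,\qquad B=\sum_{i\ge0}p_ib_i,\qquad \lambda^2C=\sum_{i\ge1}p_{i+1}\,i(i+1)\langle\eta^2\rangle_i,$$
*with $b_0=1$ and $b_i=1-2i\langle\eta\rangle_i+i(i-\frac12)\langle\eta^2\rangle_i$ for $i\ge1$.*

**Proof of Lemma 1.** Let $h=\eta/2$ and $r=\gamma-\theta\pi$, so $r'\pi=0$. Conditioning on $T$, the risk is $\mathbb E[wh^2]+\mathbb E[(\gamma'Th-\theta)^2]$. Reflecting $T$ in the direction $r$ shows that the second term equals
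$$\theta^2\,\mathbb E[(\pi'Th-1)^2]+\mathbb E[(r'T)^2h^2].$$
Let $\mathbb E_j$ denote expectation under $w\sim\chi^2_j(\lambda)$. The standard identities
$$\mathbb E[Tf]=\pi\,\mathbb E_{k+2}f,\qquad \mathbb E[TT'f]=I\,\mathbb E_{k+2}f+\pi\pi'\,\mathbb E_{k+4}f$$
hold for functions $f$ of $x$, and $\mathbb E_{k+2j}f=\sum_ip_i\langle f\rangle_{i+j}$. Substituting and using $\nu p_i=(i+1)p_{i+1}$ gives the result. $\Box$

The risk is therefore at most $V_\ell$ whenever
$$A\le\frac1\lambda+\frac{\ell}{\lambda^2},\qquad B\le\frac1\lambda+\frac{2\ell}{\lambda^2},\qquad \lambda^2C\le1.\tag{4}$$
The last condition is not needed when $k=1$, and holds whenever $\langle\eta^2\rangle_i\le1/(i(i+1))$ for all $i\ge1$. We also use
$$\sum_i\frac{p_i}{i+1}=\frac{1-e^{-\nu}}\nu,\qquad\sum_i\frac{p_i}{(i+1)(i+2)}=\frac{1-e^{-\nu}(1+\nu)}{\nu^2}.\tag{5}$$
In particular, if $b_i=\frac1{2(i+1)}-d_i$ for $i\ge1$, then
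$$\lambda B=1+e^{-\nu}\Big(\nu-1-2\sum_{i\ge1}\frac{d_i\,\nu^{i+1}}{i!}\Big).\tag{6}$$

**Proof of Theorem 1.** Let $P(t)=t^4+6t^2+3$ and $H=P'/(4P)$, so $\delta_1=RH(T)$. Since $P''+tP'=4P$,
$$H'=1-tH-4H^2.\tag{7}$$
With $w=t^2$, we have $H^2=w(w+3)^2/P^2$ and $H'=(9-9w-3w^2-w^3)/P^2$.

*Step 1: the bound on $A$.* Since $P^2-w(w+3)^3=3w^3+15w^2+9w+9>0$, we have $H^2\le1/(w+3)$. By Jensen's inequality,
$$\mathbb E\frac1{\chi^2_{2i+1}+3}\le\mathbb E\frac1{\chi^2_{2i+4}}=\frac1{2(i+1)}.\tag{8}$$
Hence $A=\mathbb E[H(T)^2]\le1/\lambda$ by (5).

*Step 2: the coefficient $b_1$.* Let $a=\mathbb E[ZH(Z)]=\mathbb E[H'(Z)]$. By (7), $4\mathbb E[H(Z)^2]=1-2a$. Since $\mathbb Ef(\chi^2_3)=\mathbb E[Z^2f(Z^2)]$,
$$b_1=1-4a+2\mathbb E[H(Z)^2]=\tfrac32-5a.$$
Let $c_\pm^2=3\pm\sqrt6$. Partial fractions give $tH(t)=\frac12\sum_\pm t^2/(t^2+c_\pm^2)$. Thus $a=1-\frac12\sum_\pm c_\pm M(c_\pm)$, where $M(c)=\Phi(-c)/\Phi'(c)$ is the Mills ratio, which is decreasing.

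Here $0.74<c_-<0.742$ and $2.33<c_+<2.335$. Normal tables give $M(0.74)<0.757$ and $M(2.33)<0.375$. So $a>0.28$ and $b_1<1/8$.

*Step 3: the bound on $B$.* Applying Stein's identity $\pi\,\mathbb Ef=\mathbb E[Tf-f']$ repeatedly gives $B=\mathbb E[(\pi H-1)^2]=\mathbb E[U(T^2)]$, where
$$U=(tH-1)^2-H^2-4tHH'+(H^2)''+2H'.$$
Matching power series in $\nu$ shows that $b_i=\mathbb E[U(\chi^2_{2i+1})]$. By (7),
$$U=9H'^2+16H'H^2+16H^4-3H^2-4H'.$$
Substituting the expressions for $H^2$ and $H'$,
$$P^4U=w^7+15w^6+81w^5+387w^4+639w^3-135w^2-1377w+405,$$
and therefore
$$P^4\{(w+3)U-1\}=1134-4374w-3834w^2-1458w^3-846w^4-450w^5-102w^6-6w^7.$$
So $f=U-1/(w+3)$ changes sign once on $(0,\infty)$, from positive to negative, at some point $w_0$.

Step 2 and Jensen's inequality give $\mathbb Ef(\chi^2_3)<\frac18-\frac16<0$. For $i\ge1$, the $\chi^2_{2i+1}$ density is proportional to $w^{i-1}$ times the $\chi^2_3$ density, and $w^{i-1}f(w)\le w_0^{i-1}f(w)$. Hence $\mathbb Ef(\chi^2_{2i+1})<0$.

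By (8), all the $d_i$ in (6) are nonnegative, and $d_1>1/8$ by Step 2. Thus
$$\lambda B\le1+e^{-\nu}(\nu-1-\nu^2/4)\le1,$$
which proves the risk bound.

*Step 4: admissibility.* We use the method of Blyth (1951), in a form close to Brown and Hwang (1982). Write $z=(t,r)$ for a value of $(T,R)$, and let $y=(\pi,\gamma)$ and $\psi=\pi\delta_1(z)-\gamma$. Let $\mathbb E^z$ integrate over $y=z+e$ with $e\sim N(0,I_2)$. Then $\mathbb E^z\pi^4=P(t)$ and $\mathbb E^z\pi^3=P(t)H(t)$, so $\mathbb E^z[\pi^3\psi]=0$.

Suppose the risk of $\delta_1+\Delta$ is nowhere larger than that of $\delta_1$. Then for $\pi\neq0$,
$$\pi^4\,\mathbb E[\Delta^2]\le-2\,\mathbb E[\Delta\pi^3\psi].$$
The risk bound implies that $\pi^4\mathbb E[\Delta^2]$ and $\mathbb E|\Delta\pi^3\psi|$ are at most $4\|y\|^2$. We may therefore integrate against $q_n(y)=(1+\|y\|^2/n)^{-3}$, for $n\ge1$, and apply Fubini's theorem:
$$\int\Delta^2\,\mathbb E^z[q_n\pi^4]\,dz\le2\int|\Delta|\,\big|\mathbb E^z[q_n\pi^3\psi]\big|\,dz<\infty.\tag{9}$$

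Below, $K$ denotes positive constants that do not depend on $n$, $z$, or $e$. On the segment from $z$ to $y$, the function $n+\|\cdot\|^2$ stays within a factor $2(1+\|e\|^2)$ of its value at $z$. Hence $\mathbb E^z[q_n\pi^4]\ge q_n(z)P(t)/K$. A Taylor expansion in $\|y\|^2$ also gives
$$q_n(y)=q_n(z)\Big(1-\frac{6z'e+\rho}{n+\|z\|^2}\Big),\qquad|\rho|\le K(1+\|e\|)^{14}.$$

Both $|H|$ and $|tH-1|$ are at most $K/(1+|t|)$, so
$$|\pi^3\psi|\le K(1+\|e\|)^4(1+\|z\|)\sqrt P.$$
By Stein's identity, $\mathbb E^z[\pi^3\psi\,z'e]=-rP\cdot(tH)'$, which is at most $K|r|\sqrt P$ in absolute value. Combining these bounds with $\mathbb E^z[\pi^3\psi]=0$, (9) becomes
$$\int\Delta^2Pq_n\,dz\le K\int|\Delta|\sqrt{Pq_n}\;a_n\,dz,\qquad a_n=\frac{\sqrt{q_n(z)}\,(1+\|z\|)}{n+\|z\|^2}.$$

The $a_n$ are bounded in $L^2(\mathbb R^2)$. By Cauchy–Schwarz and monotone convergence, $\Delta\sqrt P\in L^2$. The $a_n$ also tend to zero pointwise, and hence weakly in $L^2$. So the right side tends to zero, while the left side increases to $\int\Delta^2P$. Thus $\Delta=0$ almost everywhere. $\Box$

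**Proof of Theorem 2.** The case $k=1$ is Theorem 1. For $k\ne3$ we verify (4).

*Case $k=4$.* Here $\eta=1/x$, so $\langle x\eta^2\rangle_i=\langle\eta\rangle_i=1/(i+1)$. For $i\ge1$, $\langle\eta^2\rangle_i=1/(i(i+1))$. This gives $A\le1/\lambda$, $\lambda^2C\le1$, and $d_i=0$. By (6), the condition on $B$ is $\nu(\nu-1)e^{-\nu}\le\ell$. The left side is maximized at $\nu=(3+\sqrt5)/2$, where it is below $0.31$.

*Case $k=3$.* Append an independent standard normal coordinate to each of $R$ and $T$. This leaves $\theta$ and $V_\ell$ unchanged. The conditional mean of the resulting TSLS estimator given $(R,T)$ is $\delta_3$. Jensen's inequality and the previous case give the result.

*Case $k=2$.* Here $\eta(x)=\mathbb E[1/(x+\varepsilon)]$ for $\varepsilon$ standard exponential. So $\langle\eta\rangle_i=1/(i+1)$, and Jensen's inequality gives $\langle\eta^2\rangle_i\le1/(i(i+1))$. Since $x\eta\le1$, the conditions on $A$ and $C$ hold with $\ell=0$. Moreover,
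$$d_i=i(i-\tfrac12)\Big\{\frac1{i(i+1)}-\langle\eta^2\rangle_i\Big\}\ge0 .$$

Integration by parts gives $\eta-\eta'=1/x$ and $\langle f-f'\rangle_{i+1}=\langle f\rangle_i$. Taking $f=\eta^2$,
$$\langle\eta^2\rangle_i+\langle\eta^2\rangle_{i+1}=2\langle\eta/x\rangle_{i+1}=\frac2{(i+1)^2}.$$
Since $\langle\eta^2\rangle_i\to0$, we get $\langle\eta^2\rangle_0=2\sum_{j\ge0}(-1)^j/(j+1)^2=1.644934\ldots$ The recursion then yields $d_1>0.07$, $d_2>0.065$, and $d_3>0.045$.

By (6), it remains to show that
$$0.14\nu^2+0.065\nu^3+0.015\nu^4\ge\nu-1.$$
The left side is convex. Its tangent at $\nu=3/2$ has slope above $1.06$ and intercept above $-0.99$, which proves the inequality.

*Case $k\ge5$.* Let $n=(k-5)/2$ and $f(s)=(1+s)^ne^{-xs}$ for $s\ge0$. Define
$$J_j=\int_0^\infty s^jf(s)\,ds,\qquad G=\int_0^\infty\frac{s}{1+s}f(s)\,ds .$$
Under the density $f/J_0$, the variable $x(1+s)$ is Gamma$(n+1)$ conditioned to exceed $x$. So $\eta=J_1/J_0$ is the mean of $s$, and $v=-\eta'$ is its variance.

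A log-concave function equal to one at zero is submultiplicative on $[0,\infty)$. Applying this to $f$ gives
$$J_1=\iint f(s+s')\,ds\,ds'\le J_0^2.$$
Applying it to the survival function of $f/J_0$, which is also log-concave, gives $J_2/(2J_0)\le\eta^2$. Thus
$$\eta\le J_0,\qquad v\le\eta^2.\tag{10}$$

The derivatives of $sf$ and $s(1+s)f$ integrate to zero, so
$$x\eta-1=nG/J_0,\qquad(x-n-2)\eta+xv=1-x\eta^2.\tag{11}$$
In particular, $x\eta\le n+1$.

Let $u=i+\frac12$ and $\mathcal Dh=(x-n-2)h-xh'$. Since $k/2+i=n+2+u$, integration by parts gives $\langle\mathcal Dh\rangle_i=u\langle h\rangle_i$ for $h=\eta$ and $h=\eta^2$. The boundary terms vanish because $h=O(x^{-2})$ near zero and $k/2>2$. By (10) and (11),
$$\mathcal D\eta=1-x\eta^2,\qquad \mathcal D(\eta^2)=\eta\,(1-x\eta^2+xv)\le\eta.$$
Therefore
$$u\langle\eta\rangle_i=1-\langle x\eta^2\rangle_i,\qquad u\langle\eta^2\rangle_i\le\langle\eta\rangle_i .$$

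Define $\epsilon_i=1-(u+1)\langle\eta\rangle_i=\langle\eta(x\eta-1)\rangle_i$. Again by (10) and (11), $0\le\eta(x\eta-1)\le nG$. Hence
$$0\le\epsilon_i\le n\int_0^\infty\frac{s\,ds}{(1+s)^{u+3}}=\frac n{(u+1)(u+2)}.$$

It follows that $\langle\eta^2\rangle_i\le1/(u(u+1))$, which gives the condition on $C$. Next,
$$\langle x\eta^2\rangle_i=\frac{1+u\epsilon_i}{u+1}\le\frac1{i+1}+\frac n{(i+1)(i+2)}.$$
So $A\le1/\lambda+(k-5)/\lambda^2$ by (5). Finally,
$$b_i\le1-\frac{i(u+1)}u\langle\eta\rangle_i=\frac{1+2i\epsilon_i}{2i+1}.\tag{12}$$

Let $\tau_i=\frac1{2(i+1)}+\frac\ell{2(i+1)(i+2)}$. By (5),
$$\frac1\lambda+\frac{2\ell}{\lambda^2}-B\ \ge\ \sum_ip_i(\tau_i-b_i)+e^{-\nu}\,\frac{1+\ell}{2\nu}.\tag{13}$$
For $\ell=k-9/2=2n+\frac12$, (12) and the bound on $\epsilon_i$ give
$$(2i+1)(i+1)(i+2)(\tau_i-b_i)\ge nc_i-\frac34,\qquad c_i=1+\frac{2i(4i+7)}{(2i+3)(2i+5)}.$$
Note that $c_0=1$, $c_1=57/35$, and $c_i\ge3/2$ for $i\ge1$.

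If $k\ge7$, then $n\ge1$, and every term in (13) is nonnegative.

If $k=6$, the terms with $i\ge1$ are nonnegative, with $\tau_1-b_1\ge1/280$, while $\tau_0-b_0=-1/8$. The right side of (13) is then at least
$$e^{-\nu}\Big(\frac5{4\nu}+\frac\nu{280}-\frac18\Big)\ge e^{-\nu}\Big(\frac1{\sqrt{56}}-\frac18\Big)>0.$$

If $k=5$, take $\ell=1$. Now (12) gives $\tau_i-b_i\ge(i-1)/\{2(i+1)(i+2)(2i+1)\}$. The right side of (13) is at least
$$e^{-\nu}\Big(\frac1\nu+\frac{\nu^2}{240}-\frac14\Big)\ge e^{-\nu}\Big(\frac3{960^{1/3}}-\frac14\Big)>0.\qquad\Box$$

**Proof of Theorem 3.** If $\ell<0$, then $V_\ell<0$ when $\gamma=0$ and $\lambda$ is small. So $\ell\ge0$. Suppose $\delta$ attains $V_\ell$.

*Step 1: a differential inequality.* Fix $\gamma=Ne_1$, where $e_1$ is the first unit vector. Then $\theta=Nq(\pi)$ for $q(\pi)=\pi_1/\|\pi\|^2$, and $\|\nabla q\|^2=\lambda^{-2}$. The function $f(T)=\mathbb E[\delta|T]/N$ does not depend on $\pi$. By Jensen's inequality and (1),
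$$\mathbb E[(f-q)^2]\le\frac{1+2\ell q^2}{\lambda^2}+\varepsilon_N,\qquad\varepsilon_N=\frac{\lambda+\ell}{N^2\lambda^2}.$$

Write $\mathbb Ef=q+\beta$, where $\beta$ is smooth on $\pi\ne0$. Bessel's inequality for the Hermite polynomials of degree at most two gives
$$\mathbb E[(f-q)^2]\ge\beta^2+\|\nabla(q+\beta)\|^2+\tfrac12\|\nabla^2(q+\beta)\|_F^2,$$
where $\|\cdot\|_F$ is the Frobenius norm. Dropping the squared derivatives of $\beta$,
$$\rho+\beta^2+2\nabla q'\nabla\beta+\operatorname{tr}(\nabla^2q\,\nabla^2\beta)\le\varepsilon_N,\qquad\rho=\tfrac12\|\nabla^2q\|_F^2-\frac{2\ell q^2}{\lambda^2}.$$

*Step 2: eliminating the bias.* Let $W$ be the fourth power of a smooth function with compact support in $\mathbb R^k\setminus\{0\}$. Define
$$D_1=\operatorname{div}(W\nabla q),\qquad D_2=\sum_{i,j}\partial_i\partial_j(W\partial_i\partial_jq).$$
Both are bounded by a multiple of $\sqrt W$. Multiply the inequality from Step 1 by $W$, integrate by parts, and minimize over $\beta$ pointwise. Letting $N\to\infty$, we obtain
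$$\int W\rho\,d\pi\le\int\frac{(D_1-D_2/2)^2}W\,d\pi ,$$
with the integrand set to zero where $W=0$.

Now replace $W$ by $W(\cdot/L)$. By homogeneity of $q$, the terms $\rho$, $D_1$, and $D_2$ scale as $L^{-6}$, $L^{-3}$, and $L^{-5}$. Letting $L\to\infty$ gives
$$\int W\rho\,d\pi\le\int D_1^2/W\,d\pi.\tag{14}$$

*Step 3: a Hardy inequality.* Change variables to $s=\pi/\|\pi\|^2$. This map is conformal, with $q=s_1$ and $d\pi=\|s\|^{-2k}ds$. In these coordinates,
$$D_1=\|s\|^{2k}\,\partial_{s_1}\big(\|s\|^{4-2k}W\big).$$
Setting $v^2=\|s\|^{4-2k}W$, (14) reads
$$\int\|s\|^{-4}\rho\,v^2\,ds\le4\int\|s\|^4(\partial_{s_1}v)^2\,ds .$$

On the positive first axis, $\nabla^2q=2s_1^3\operatorname{diag}(1,-1,\dots,-1)$, so $\rho=2(k-\ell)s_1^6$. Take $v=a(s_1)\chi(s_{-1}/\varepsilon)$. Here $a$ and $\chi$ are squares of nonzero smooth functions with compact support in $(0,\infty)$ and $\mathbb R^{k-1}$, respectively. Dividing by $\varepsilon^{k-1}$ and letting $\varepsilon\to0$,
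$$2(k-\ell)\int_0^\infty s^2a^2\,ds\le4\int_0^\infty s^4a'^2\,ds .$$

Finally, take $a(s)=s^{-3/2}c(L^{-1}\log s)$, where $c$ is the square of a smooth bump function. Then
$$2(k-\ell)\int c^2\le4\int\big(\tfrac32c-c'/L\big)^2.$$
Letting $L\to\infty$ gives $2(k-\ell)\le9$. $\Box$

**Proof of Corollary 1.** The upper bound is Theorem 2. For the lower bound, fix $\pi$ and let $\gamma=\theta\pi$ with $|\theta|\le\varepsilon$. The statistic $\pi'R/\lambda\sim N(\theta,1/\lambda)$ is sufficient. The minimax risk for a normal mean in $[-c,c]$ with unit variance tends to one as $c\to\infty$. So $\lambda$ times the minimax risk in this submodel tends to one as $\lambda\to\infty$, while $\lambda\sup_\theta V_\ell\to1+\varepsilon^2$. Now let $\varepsilon\to0$. $\Box$

**Proof of Proposition 1.** (i) Fix $\tau\ge1$. Let $(\pi,\gamma)=\sqrt\tau\,(v\cos\psi,v\sin\psi)$, where $|\psi|$ is less than a right angle and $v$ is uniform on the unit sphere. Then $\theta=\tan\psi$ and $V_0=1/(\tau\cos^4\psi)$.

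Let $T_\psi=T\cos\psi+R\sin\psi$ and $S_\psi=R\cos\psi-T\sin\psi$. Then $T_\psi=\sqrt\tau v+e$, where $v$, $e$, and $S_\psi$ are independent and the last two are standard normal. With $v$ integrated out, the score for $\psi$ is $\sqrt\tau\,\hat v'S_\psi$, where $\hat v=\mathbb E[v|T_\psi]$. The Fisher information is therefore $\tau a$, where $a=\mathbb E\|\hat v\|^2$.

By rotation invariance, $\mathbb E[\hat v|v]=av$. Differentiating along the sphere gives $\mathbb E[\hat v\,e'u\,|\,v]=au/\sqrt\tau$ for unit vectors $u\perp v$. Bessel's inequality then gives $a\ge a^2+(k-1)a^2/\tau$. Hence $a\le\tau/(\tau+k-1)$.

We now apply the van Trees argument (Gill and Levit 1995). Let $p_\psi$ be the density of the data. Integrating by parts in $\psi$,
$$\iint(\delta-\tan\psi)\,\partial_\psi(p_\psi\cos^6\psi)=\int\cos^4\psi\,d\psi .$$
By Cauchy–Schwarz and the assumed risk bound,
$$\Big(\int\cos^4\psi\Big)^2\le\frac c\tau\int\cos^4\psi\cdot\int\cos^4\psi\,(\tau a+36\tan^2\psi).$$
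Since $\int\cos^4\psi\tan^2\psi=\frac13\int\cos^4\psi$, it follows that
$$c\ge\frac\tau{\tau^2/(\tau+k-1)+12}.$$
Taking $\tau=\sqrt{12k}$ gives the first claim. As $\tau\to\infty$, we have $\tau-\tau^2/(\tau+k-1)\to k-1$, which gives the second.

(ii) Let $\xi_1\sim N(\pi^*,I_k)$ and
$$\xi_{0j}=t_j\xi_{1j}+(\theta^*-t_j)\pi_j^*+\varepsilon\zeta_j.$$
Here the $\zeta_j$ are independent standard normal, $t_1=1$, $t_2=-1$, and $t_j=0$ for $j>2$.

At both $(\theta^*,\pi^*)=(1,e_1)$ and $(-1,e_2)$, Hansen's bound is $\varepsilon^2$. The two distributions differ only in that $\xi_1$ has mean $e_1$ or $e_2$. So at one of these points, any estimator misses the sign of $\theta^*$ with probability at least $\Phi(-1/\sqrt2)$. Its risk there is at least $\Phi(-1/\sqrt2)$, which exceeds $c\varepsilon^2$ for small $\varepsilon$. $\Box$

**Proof of Theorem 4.** (i) Write $\delta^R-\theta^*=D_+-D_-$. Here $D_+$ is the measure of $\{\theta>\theta^*:g(\theta)>0\}$, and $D_-$ is the measure of $\{\theta<\theta^*:g(\theta)\le0\}$. Since $L$ is convex and minimized at zero,
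$$L(D_+-D_-)\le L(D_+)+L(-D_-).$$
Since $L'$ is nondecreasing, its integral over any subset of $[0,\infty)$ with measure $d$ is at least $L(d)$. Hence
$$L(D_+)\le\int_{\theta^*}^{\theta_U}L'(\theta-\theta^*)\,1\{g(\theta)>0\}\,d\theta,$$
and the symmetric bound holds for $L(-D_-)$.

Each indicator has mean $\Phi(-|\mu(\theta)|)\le\Phi(-\kappa|\theta-\theta^*|)$. Taking expectations and using
$$\int_{\mathbb R}|L'(s)|\,\Phi(-\kappa|s|)\,ds=\mathbb E[L(Z/\kappa)]$$
proves (3).

(ii) Let $\kappa_0=-\dot\mu_0(\theta_0)$ and $\rho(\theta)=\Sigma(\theta,\theta_0)/\{\sigma(\theta)\sigma(\theta_0)\}$. For $|c|\le\bar c$, consider the mean functions
$$m_{N,c}=Nm_0+c\,\Sigma(\cdot,\theta_0)/\sigma(\theta_0).$$
Their standardized versions are $N\mu_0+c\rho$. Since $\rho$ is Lipschitz, every difference quotient of $N\mu_0+c\rho$ is at most $-N\kappa_0+O(1)$.

For large $N$ there is thus a unique root $\theta_{N,c}$, and $\kappa\ge N\kappa_0-O(1)$. Since $|\rho|\le1$ and $\rho(\theta_0)=1$, we have $N\kappa_0(\theta_{N,c}-\theta_0)\to c$, uniformly in $c$.

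For given $N$, the statistic $g(\theta_0)/\sigma(\theta_0)\sim N(c,1)$ is sufficient for $c$. So the normalized minimax risk is at least the minimax risk for a normal mean in $[-\bar c,\bar c]$. This tends to one as $\bar c\to\infty$. Part (i) gives the matching upper bound. $\Box$

**Proof of Corollary 2.** Nagaev (1965) shows that the distribution function $F_n$ of a standardized i.i.d. sum satisfies
$$|F_n(x)-\Phi(x)|\le\frac{C_0M}{\sqrt n\,(1+|x|^3)}$$
for a universal constant $C_0$. So $g_n(\theta)$ has the wrong sign with probability at most
$$\Phi(-x)+\frac{C_0M}{\sqrt n\,(1+x^3)},\qquad x=\sqrt n\,\kappa|\theta-\theta^*|.$$
Repeat the proof of Theorem 4(i) with $L(s)=s^2$. Since $\int_0^\infty x(1+x^3)^{-1}dx<5/4$, the result holds with $C=5C_0$. $\Box$
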